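\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\begin{center}
{\bf\LARGE Waveguide with a highly dissipative inclusion:\\[4pt]
a short proof of the scattering asymptotics}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.} We consider an acoustic waveguide containing an inclusion whose dissipation $\eta$ tends to $+\infty$. Chesnel, Heleine, Nazarov and Taskinen obtained a two-term expansion of the scattering matrix, with remainder $O(\eta^{-3/4})$, from a uniform stability estimate in weighted spaces. We give a short proof which needs no such estimate. We write down a trial field which solves the problem exactly outside the inclusion, and the energy balance then bounds the error on the scattering matrix. Trapped modes of the limit problem are allowed and require no separate argument. One more use of Green's formula improves the remainder to $O(\eta^{-1})$.\\

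\noindent\textbf{Key words.} Waveguide, absorbing inclusion, skin effect, scattering matrix, energy balance, trapped modes.

\section{Introduction}

When an acoustic wave travelling along a waveguide meets an absorbing inclusion, its energy is shared between reflected waves and losses. A very large dissipation $\eta$ does not produce large losses. Because of the skin effect, the field is confined to a layer of width $\eta^{-1/2}$ below the surface of the inclusion, which then reflects almost like a sound soft obstacle. Chesnel, Heleine, Nazarov and Taskinen \cite[Thm.\,5.1]{CHNT} made this precise by showing that the scattering matrix satisfies
\begin{equation}\label{Known}
\bS^\eta=\bS^\infty+\eta^{-1/2}\,\frac{-1+i}{\sqrt{2\lambda}}\,\bE\,\bS^\infty+O(\eta^{-3/4}).
\end{equation}
Here $\lambda$ is the spectral parameter, $\bS^\infty$ is the scattering matrix of the sound soft obstacle and $\bE$ is an explicit positive definite matrix. The goal of this note is to give a simpler proof of \eqref{Known} under the same assumptions.\\

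The formal expansion comes from the boundary layer method of Vishik and Lyusternik \cite{ViLu}. The difficulty is to justify it, and the earlier works we know do so by bounding the solution operator uniformly in $\eta$. Haddar, Joly and Nguyen \cite{HJN} treat a bounded domain and obtain this bound by compactness and contradiction (see also \cite{NgNg} for the free space). In \cite{CHNT}, the bound is proved in spaces with $\eta$-dependent weights, by means of a Hardy inequality, two auxiliary problems with shifted weight indices and an almost inverse operator. This is written out when the limit problem has no trapped modes, and the changes of spaces needed in the general case are outlined.\\

We avoid this step by means of two observations. First, if a trial field solves the problem exactly outside the inclusion, then the error is an outgoing field whose source lies where the medium absorbs. The energy balance alone then bounds its outgoing amplitudes, with a gain of a factor $\eta^{-1/2}$. Second, such a trial field is given by a one-line formula: inside the inclusion, we multiply an extension of the exterior corrector by an exponential. This matches both Cauchy data on the interface, whereas the approximation used in \cite{CHNT} leaves a jump of the normal derivative. As a result, the error never has to be estimated on the interface or outside the inclusion.\\

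Let us indicate where the ingredients come from. The corrector, its normalization in presence of trapped modes and the computation of its amplitudes are those of \cite{CHNT}. The energy balance without source is used there too, for uniqueness and to quantify the losses. With a source, it is a form of the quadratic estimate of Mourre \cite[Prop.\,II.5]{Mou}, adapted to dissipative operators by Royer \cite{Roy}. Boundary layers written with a distance function are common in penalization methods, see e.g.\ \cite{CaFa}. The formula by which we improve the remainder to $O(\eta^{-1})$, an order which is expected from \cite{HJN}, is the identity of Kato \cite{Kato} behind Kohn's variational principle. Our contribution is to combine these tools so that the stability estimate becomes unnecessary.\\

The note is organized as follows. Section \ref{SecSetting} fixes the notation. In Section \ref{SecSolv}, we state the classical existence results and prove the error bound for trial fields. The terms of the expansion are constructed in Section \ref{SecAsymp} and the remainder is estimated in Section \ref{SecJustif}. Section \ref{SecGene} collects a few complements. For completeness, the existence results are proved in the Appendix, so that no statement of \cite{CHNT} is used. The main result is Theorem \ref{MainThm}.

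\section{Problem setting}\label{SecSetting}

Write $x=(y,z)\in\R^{d-1}\times\R$, $d\ge2$. The waveguide $\Om=\mathscr{R}\cup\Pi$ is a connected open set with Lipschitz boundary, where $\mathscr{R}\subset\{z<0\}$ is bounded and $\Pi=\om\times[0;+\infty)$ has a bounded cross section $\om$. The inclusion $\cO$ is a non empty open set with smooth boundary $\Gamma$ such that $\overline{\cO}\subset\mathscr{R}$. The function $b\in\mathscr{C}^\infty(\overline{\cO})$ satisfies $b\ge b_0>0$ and is extended by zero to $\Om_\bullet:=\Om\setminus\overline{\cO}$. We denote by $n$ the outward unit normal to $\Om_\bullet$, which on $\Gamma$ points into $\cO$. For $\eta>0$, we study the problem
\begin{equation}\label{Pb}
\begin{array}{|rl}
\Delta u+\lambda(1+i\eta b)u=0&\mbox{ in }\Om\\[2pt]
\partial_nu=0&\mbox{ on }\partial\Om.
\end{array}
\end{equation}
Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $-\Delta_y$ in $\om$, with real eigenfunctions $\varphi_p$ orthonormal in $L^2(\om)$. We fix $\lambda\in(\lambda_{J-1};\lambda_J)$, $J\ge1$. The propagating modes are
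\[
w_p^\pm(x)=(2\alpha_p)^{-1/2}e^{\pm i\alpha_pz}\varphi_p(y),\qquad\alpha_p=\sqrt{\lambda-\lambda_p},\qquad 0\le p<J.
\]
We call \emph{field} in $D=\Om$ or $D=\Om_\bullet$ a function $u$ such that $u$, $\nabla u$, $\Delta u$ are square integrable on bounded subsets of $D$, $\partial_nu=0$ on $\partial\Om$ in the weak sense, and
\begin{equation}\label{Modal}
u=\sum_{p<J}\big(a_p^-w_p^-+a_p^+w_p^+\big)+\sum_{p\ge J}\gamma_p\,e^{-\sqrt{\lambda_p-\lambda}\,z}\varphi_p(y)\qquad\mbox{in }\Pi
\end{equation}
for some complex coefficients. By separation of variables, \eqref{Modal} means that $\Delta u+\lambda u=0$ in $\Pi$ and that $u$ is a sum of propagating modes up to an exponentially decaying term. We write $a^\pm(u)=(a_p^\pm)_{p<J}\in\C^J$, and $u$ is \emph{outgoing} if $a^-(u)=0$. The canonical basis of $\C^J$ is $(\mathbf{e}_j)_{j<J}$ and $\|\cdot\|_\cO$ is the norm of $L^2(\cO)$. The constants $c>0$ may change from line to line but do not depend on $\eta$.\\

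For two fields $u$, $v$, the orthonormality of the $\varphi_p$ gives
\[
q(u,v):=\int_\om(\overline{v}\,\partial_zu-u\,\partial_z\overline{v})\big|_{z=1}\,dy
=i\sum_{p<J}\Big(a_p^+(u)\overline{a_p^+(v)}-a_p^-(u)\overline{a_p^-(v)}\Big).
\]
We shall use Green's formula in two forms. For fields in $\Om$, it reads
\begin{equation}\label{Green1}
q(u,v)=\int_\Om(\overline{v}\,\Delta u-u\,\Delta\overline{v})\,dx,
\end{equation}
where the integrand vanishes in $\Pi$. For fields in $\Om_\bullet$ which are smooth up to $\Gamma$ and solve the Helmholtz equation $(\Delta+\lambda)u=(\Delta+\lambda)v=0$, it reads
\begin{equation}\label{Green2}
q(u,v)=\int_\Gamma u\,\partial_n\overline{v}\,ds\qquad\mbox{if }v=0\mbox{ on }\Gamma.
\end{equation}

\section{Solvability and error bound for trial fields}\label{SecSolv}

The limit problem involves the exterior Dirichlet problem
\begin{equation}\label{PbExt}
\begin{array}{|rl}
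\Delta u+\lambda u=0&\mbox{ in }\Om_\bullet\\[2pt]
\partial_nu=0&\mbox{ on }\partial\Om\\[2pt]
u=g&\mbox{ on }\Gamma.
\end{array}
\end{equation}
Its \emph{trapped modes} are the fields which solve it with $g=0$ and $a^\pm(u)=0$. They form a space $\cM$, possibly reduced to $\{0\}$. The next statement is the usual Fredholm alternative in waveguides (see \cite[Ch.\,5]{NaPl} or the Appendix). It contains no uniformity with respect to $\eta$.

\begin{proposition}\label{PropExist}
Let $a\in\C^J$.\\[2pt]
1) For each $\eta>0$, there is a unique field $u$ solving \eqref{Pb} with $a^-(u)=a$.\\[2pt]
2) The space $\cM$ has finite dimension and its elements are smooth up to $\Gamma$. If $g\in\mathscr{C}^\infty(\Gamma)$ satisfies $\int_\Gamma g\,\partial_n\overline{m}\,ds=0$ for all $m\in\cM$, there is a field $u$ solving \eqref{PbExt} with $a^-(u)=a$. It is smooth up to $\Gamma$ and unique up to an element of $\cM$.
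\end{proposition}

Let $u_j^\eta$ be the solution of \eqref{Pb} with $a^-(u_j^\eta)=\mathbf{e}_j$. The scattering matrix $\bS^\eta\in\C^{J\times J}$ is the matrix whose row $j$ is $a^+(u_j^\eta)$. The following bound replaces the stability estimate.

\begin{proposition}\label{PropKey}
Let $\eta>0$. Let $\hat u$ be a field in $\Om$ with $a^-(\hat u)=\mathbf{e}_j$ whose residual
\[
f:=\Delta\hat u+\lambda(1+i\eta b)\hat u
\]
vanishes in $\Om_\bullet$. Then the error $r:=\hat u-u_j^\eta$ satisfies
\begin{equation}\label{Energy}
\|r\|_\cO\le\frac{\|f\|_\cO}{\lambda b_0\eta},\qquad\qquad |a^+(r)|^2\le\frac{2\|f\|^2_\cO}{\lambda b_0\eta}.
\end{equation}
Moreover,
\begin{equation}\label{Recip}
a_k^+(r)=-i\int_\cO f\,u_k^\eta\,dx,\qquad 0\le k<J.
\end{equation}
\end{proposition}

\begin{proof}
The field $r$ is outgoing and $\Delta r=f-\lambda(1+i\eta b)r$. Taking $u=v=r$ in \eqref{Green1}, we get
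\[
|a^+(r)|^2+2\lambda\eta\int_\cO b\,|r|^2\,dx=2\,\mathrm{Im}\int_\cO f\,\overline{r}\,dx\le2\,\|f\|_\cO\|r\|_\cO.
\]
Keeping the second term of the left-hand side gives the first bound in \eqref{Energy}. Keeping the first term then gives the second bound. For \eqref{Recip}, take $u=r$ and $v=\overline{u_k^\eta}$ in \eqref{Green1}. Since $\overline{w_p^-}=w_p^+$, we have $a^+(v)=\mathbf{e}_k$, so the left-hand side is $ia_k^+(r)$. On the right-hand side, the terms containing $\lambda(1+i\eta b)$ cancel and there remains $\int_\cO fu_k^\eta\,dx$.
\end{proof}

\section{Asymptotics of the scattering matrix for large $\eta$}\label{SecAsymp}

Let $u_j^\infty$ solve \eqref{PbExt} with $g=0$ and $a^-(u_j^\infty)=\mathbf{e}_j$, and let $\bS^\infty$ be the matrix with rows $a^+(u_j^\infty)$. By \eqref{Green2}, we have $q(u_j^\infty,u_k^\infty)=0$ for all $j$, $k$, which says that $\bS^\infty$ is unitary. Adding a trapped mode to $u_j^\infty$ does not change $\bS^\infty$. By orthogonal projection in $L^2(\Gamma,b^{-1/2}ds)$ onto the finite dimensional space $\{\partial_nm\,|\,m\in\cM\}$, we can therefore impose, as in \cite{CHNT},
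\begin{equation}\label{Ortho}
\int_\Gamma b^{-1/2}\,\partial_nu_j^\infty\,\partial_n\overline{m}\,ds=0,\qquad\forall m\in\cM.
\end{equation}
This determines $\partial_nu_j^\infty$ on $\Gamma$. Define the Hermitian matrix $\bE$ by
\begin{equation}\label{DefE}
\bE_{jk}=\int_\Gamma b^{-1/2}\,\partial_nu_j^\infty\,\partial_n\overline{u_k^\infty}\,ds,\qquad0\le j,k<J.
\end{equation}
This Gram matrix is positive definite. Indeed, suppose that $u=\sum_j\xi_ju_j^\infty$ satisfies $\partial_nu=0$ on $\Gamma$. Then its extension by zero solves $\Delta u+\lambda u=0$ in the connected set $\Om$. Being analytic and zero in $\cO$, it vanishes identically, and so $\xi=a^-(u)=0$.\\

Now set $\theta:=e^{-i\pi/4}$, so that $\theta^2=-i$. We take for the corrector $u_j'$ an outgoing solution of \eqref{PbExt} with the Dirichlet datum
\begin{equation}\label{Corrector}
u_j'=-\frac{\partial_nu_j^\infty}{\theta\sqrt{\lambda b}}\qquad\mbox{on }\Gamma.
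\end{equation}
It exists by Proposition \ref{PropExist} and \eqref{Ortho}. If there are several, we fix any of them. Let $\bS'$ be the matrix with rows $a^+(u_j')$. Formula \eqref{Green2} with $u=u_j'$, $v=u_k^\infty$ gives $i\,\bS'\,\overline{\bS^\infty}^{\top}=-\bE/(\theta\sqrt\lambda)$. As $\bS^\infty$ is unitary and $i/\theta=(-1+i)/\sqrt2$, we obtain
\begin{equation}\label{Sprime}
\bS'=\frac{-1+i}{\sqrt{2\lambda}}\,\bE\,\bS^\infty.
\end{equation}
We can now state the result, whose proof is the subject of Section \ref{SecJustif}.

\begin{theorem}\label{MainThm}
Whether or not Problem \eqref{PbExt} has trapped modes, we have
\[
\bS^\eta=\bS^\infty+\eta^{-1/2}\,\frac{-1+i}{\sqrt{2\lambda}}\,\bE\,\bS^\infty+\tilde{\bS}^\eta
\qquad\mbox{with}\qquad\|\tilde{\bS}^\eta\|\le c\,\eta^{-1}\quad\mbox{for all }\eta\ge1,
\]
where $\bE$ is the positive definite Hermitian matrix \eqref{DefE}. In particular, \eqref{Known} holds.
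\end{theorem}

\section{Justification of the expansion}\label{SecJustif}

\noindent\textit{Proof of Theorem \ref{MainThm}.} Set $\eps:=\eta^{-1/2}\in(0;1]$.\\

\noindent$1^\circ$. The trial field. Choose a function $\rho\in\mathscr{C}^\infty(\overline{\cO})$, positive in $\cO$ and equal to $\sqrt{\lambda b}\,\mathrm{dist}(\cdot,\Gamma)$ near $\Gamma$. Thus $\rho=0$ and $\nabla\rho=\sqrt{\lambda b}\,n$ on $\Gamma$. Choose also $v_j\in\mathscr{C}^\infty(\overline{\cO})$ with $v_j=u_j'$ and $\partial_nv_j=\partial_nu_j'$ on $\Gamma$, which is possible because $u_j'$ is smooth up to $\Gamma$. Neither function depends on $\eps$. Define
\begin{equation}\label{Trial}
\hat u_j:=\begin{array}{|ll}
u_j^\infty+\eps\,u_j'&\mbox{ in }\Om_\bullet\\[3pt]
\eps\,e^{-\theta\rho/\eps}\,v_j&\mbox{ in }\cO.
\end{array}
\end{equation}
On $\Gamma$, both expressions equal $\eps u_j'$. By \eqref{Corrector}, the normal derivative of the second one is
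\[
-\theta\sqrt{\lambda b}\,u_j'+\eps\,\partial_nu_j'=\partial_nu_j^\infty+\eps\,\partial_nu_j',
\]
which is that of the first one. Hence $\Delta\hat u_j$ has no singular part on $\Gamma$, and $\hat u_j$ is a field in $\Om$. It satisfies $a^-(\hat u_j)=\mathbf{e}_j$ and its residual $f_j$ vanishes in $\Om_\bullet$, so Proposition \ref{PropKey} applies. Moreover, by \eqref{Sprime}, row $j$ of $\tilde{\bS}^\eta$ is $-a^+(\hat u_j-u_j^\eta)$.\\

\noindent$2^\circ$. The residual. In $\cO$, using $\theta^2=-i$, we compute
\[
f_j=e^{-\theta\rho/\eps}\Big(\frac{i}{\eps}\big(\lambda b-|\nabla\rho|^2\big)v_j-\theta\big(2\nabla\rho\cdot\nabla v_j+v_j\Delta\rho\big)+\eps\,(\Delta+\lambda)v_j\Big).
\]
The smooth function $\lambda b-|\nabla\rho|^2$ vanishes on $\Gamma$ and $\rho$ is comparable to $\mathrm{dist}(\cdot,\Gamma)$. Therefore $\big|\lambda b-|\nabla\rho|^2\big|\le c\rho$, and since $\mathrm{Re}\,\theta=1/\sqrt2>1/2$, we get
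\[
|f_j|\le c\,(1+\rho/\eps)\,e^{-\rho/(\sqrt2\,\eps)}\le c\,e^{-\rho/(2\eps)},\qquad\qquad|\hat u_j|\le c\,\eps\,e^{-\rho/(2\eps)}\qquad\mbox{in }\cO.
\]
Integration along the normals to $\Gamma$ gives $\int_\cO e^{-\rho/\eps}\,dx\le c\,\eps$, the part of $\cO$ away from $\Gamma$ having an exponentially small contribution. Thus
\begin{equation}\label{Sizes}
\|f_j\|_\cO\le c\,\eps^{1/2},\qquad\qquad\|\hat u_j\|_\cO\le c\,\eps^{3/2}.
\end{equation}

\noindent$3^\circ$. Conclusion. The second bound in \eqref{Energy} yields
\[
\|\tilde{\bS}^\eta\|\le c\,\eps\max_j\|f_j\|_\cO\le c\,\eps^{3/2}=c\,\eta^{-3/4},
\]
which already proves \eqref{Known}. To improve the exponent, observe that the first bound in \eqref{Energy} and \eqref{Sizes} give
\[
\|u_k^\eta\|_\cO\le\|\hat u_k\|_\cO+c\,\eps^2\|f_k\|_\cO\le c\,\eps^{3/2}.
\]
Then \eqref{Recip} implies $|\tilde{\bS}^\eta_{jk}|\le\|f_j\|_\cO\|u_k^\eta\|_\cO\le c\,\eps^2=c\,\eta^{-1}$.\hfill$\square$

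\begin{remark}
Trapped modes play no role in this section. They matter only for the existence of the corrector, which \eqref{Ortho} guarantees.
\end{remark}

\section{Complements and open questions}\label{SecGene}

$1^\circ$. Small dissipation. Proposition \ref{PropKey} also gives the expansion of \cite[Thm.\,4.1]{CHNT} as $\eta\to0^+$. Let $u_j^0$ solve \eqref{Pb} with $\eta=0$ and $a^-(u^0_j)=\mathbf{e}_j$, normalized so that $bu_j^0$ is orthogonal in $L^2(\Om)$ to the trapped modes of that problem. The corresponding matrix $\bS^0$ is unitary by \eqref{Green1}. There is an outgoing field $h_j$ with $(\Delta+\lambda)h_j=-i\lambda bu_j^0$ (see the end of the Appendix). By \eqref{Green1} with $u=h_j$, $v=u_k^0$, the matrix with rows $a^+(h_j)$ is $-\lambda\mathbb{B}^0\bS^0$, where $\mathbb{B}^0_{jk}=\int_\cO b\,u_j^0\,\overline{u_k^0}\,dx$. The trial field $u_j^0+\eta h_j$ has the residual $i\lambda\eta^2bh_j$. Hence \eqref{Energy} gives $\|u_k^\eta\|_\cO\le c$ for $\eta\le1$, and \eqref{Recip} gives
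\[
\bS^\eta=\bS^0-\lambda\eta\,\mathbb{B}^0\bS^0+O(\eta^2).
\]

\noindent$2^\circ$. Scope of the method. The argument controls the scattering matrix and the field in $L^2(\cO)$. It does not give the stability estimate of \cite[Thm.\,6.1]{CHNT} or the resulting weighted bound for the error in $\Om_\bullet$, which are not needed for Theorem \ref{MainThm}.\\

\noindent$3^\circ$. Corners. Proposition \ref{PropKey} uses no regularity of $\Gamma$, but the trial field \eqref{Trial} does. For a polygonal inclusion, a case raised in \cite[\S7]{CHNT}, it would be enough to build a trial field whose residual is supported in $\overline{\cO}$ and suitably small in $L^2(\cO)$. We leave this question open.

\section{Appendix}

We prove Proposition \ref{PropExist} by the standard reduction to a bounded domain with a Dirichlet-to-Neumann condition (see e.g.\ \cite{Gold}). Let $D=\Om$ or $D=\Om_\bullet$, and $D_1:=D\cap\{z<1\}$. Let $V$ be the space $H^1(D_1)$, with the additional condition $u=0$ on $\Gamma$ when $D=\Om_\bullet$. Set $u_p:=\int_\om u(y,1)\varphi_p(y)\,dy$, and $\alpha_p:=i\sqrt{\lambda_p-\lambda}$ for $p\ge J$. For $\eta\ge0$ and $a\in\C^J$, define
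\[
\fa(u,\phi)=\int_{D_1}\big(\nabla u\cdot\nabla\phi-\lambda(1+i\eta b)u\phi\big)\,dx-i\sum_{p\ge0}\alpha_pu_p\phi_p,
\qquad
\ell_a(\phi)=-i\sum_{p<J}\sqrt{2\alpha_p}\,e^{-i\alpha_p}a_p\phi_p.
\]
The bilinear form $\fa$ is symmetric. It is continuous on $H^1(D_1)$ because the one-dimensional trace inequality, applied mode by mode, gives $\sum_p(1+\lambda_p)^{1/2}|u_p|^2\le c\,\|u\|^2_{H^1(D_1)}$. By \eqref{Modal}, a function $u\in H^1(D_1)$ extends to a field with $a^-(u)=a$ solving $\Delta u+\lambda(1+i\eta b)u=0$ in $D$ if and only if
\[
\fa(u,\phi)=\ell_a(\phi),\qquad\forall\phi\in V,
\]
and the extension is then unique. Besides, we have
\[
\mathrm{Re}\,\fa(u,\overline u)\ge\int_{D_1}\big(|\nabla u|^2-\lambda|u|^2\big)\,dx,\qquad
-\mathrm{Im}\,\fa(u,\overline u)=\lambda\eta\int_{D_1}b\,|u|^2\,dx+\sum_{p<J}\alpha_p|u_p|^2.
\]
By the first relation, the Lax--Milgram lemma and Rellich's theorem, $\fa$ defines a Fredholm operator of index zero from $V$ to its dual. Since $\fa$ is symmetric, its range consists of the functionals which vanish on its kernel $N$. By the second relation, any $u\in N$ satisfies $u_p=0$ for $p<J$ and $\eta bu=0$. In particular, $\ell_a$ vanishes on $N$.\\

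\noindent1) Take $D=\Om$ and $\eta>0$. An element of $N$ vanishes in $\cO$, so it solves $\Delta u+\lambda u=0$ in $\Om$ and is zero by analyticity. This gives existence and uniqueness.\\

\noindent2) Take $D=\Om_\bullet$. Then $N$ identifies with $\cM$, which is therefore of finite dimension. Note that $\cM$ is stable under conjugation. Solutions of \eqref{PbExt} with smooth $g$ are smooth up to $\Gamma$ by local elliptic regularity \cite[Ch.\,4]{McL}. Let $G\in\mathscr{C}_0^\infty(\mathscr{R})$ equal $g$ on $\Gamma$. We seek $u=G+u^\sharp$ with $u^\sharp\in V$ and $\fa(u^\sharp,\cdot)=\ell_a-\fa(G,\cdot)$ on $V$. For $m\in\cM$, an integration by parts gives $\fa(G,m)=\int_\Gamma g\,\partial_nm\,ds$, which is zero by assumption. Hence $u^\sharp$ exists and is unique up to an element of $\cM$.\hfill$\square$\\

Finally, take $D=\Om$ and $\eta=0$, so that $N$ is the space of trapped modes of \eqref{Pb}. The same alternative, with the functionals $\ell_{\mathbf{e}_j}$ and $\phi\mapsto i\lambda\int_\cO b\,u_j^0\,\phi\,dx$, provides the fields $u_j^0$ and $h_j$ of Section \ref{SecGene}.

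\begin{thebibliography}{99}

\bibitem{CaFa} G. Carbou and P. Fabrie. Boundary layer for a penalization method for viscous incompressible flow. \emph{Adv. Differential Equations}, 8:1453--1480, 2003.

\bibitem{CHNT} L. Chesnel, J. Heleine, S.A. Nazarov and J. Taskinen. Acoustic waveguide with a dissipative inclusion. \emph{ESAIM Math. Model. Numer. Anal.}, 57(6):3585--3613, 2023. Statement numbers refer to arXiv:2207.00279.

\bibitem{Gold} C.I. Goldstein. A finite element method for solving Helmholtz type equations in waveguides and other unbounded domains. \emph{Math. Comp.}, 39:309--324, 1982.

\bibitem{HJN} H. Haddar, P. Joly and H.-M. Nguyen. Generalized impedance boundary conditions for scattering by strongly absorbing obstacles: the scalar case. \emph{Math. Models Methods Appl. Sci.}, 15(8):1273--1300, 2005.

\bibitem{Kato} T. Kato. Variational methods in collision problems. \emph{Phys. Rev.}, 80:475, 1950.

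\bibitem{McL} W. McLean. \emph{Strongly elliptic systems and boundary integral equations}. Cambridge University Press, 2000.

\bibitem{Mou} E. Mourre. Absence of singular continuous spectrum for certain self-adjoint operators. \emph{Comm. Math. Phys.}, 78:391--408, 1981.

\bibitem{NaPl} S.A. Nazarov and B.A. Plamenevsky. \emph{Elliptic problems in domains with piecewise smooth boundaries}. De Gruyter, Berlin, 1994.

\bibitem{NgNg} H.-M. Nguyen and L.V. Nguyen. Generalized impedance boundary conditions for strongly absorbing obstacles: the full wave equations. arXiv:1404.5580, 2014.

\bibitem{Roy} J. Royer. Limiting absorption principle for the dissipative Helmholtz equation. \emph{Comm. Partial Differential Equations}, 35:1458--1489, 2010.

\bibitem{ViLu} M.I. Vishik and L.A. Lyusternik. Regular degeneration and boundary layer for linear differential equations with small parameter. \emph{Uspekhi Mat. Nauk}, 12(5):3--122, 1957.

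\end{thebibliography}

\end{document}
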